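\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\esf}{\mathbb{S}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Length}{Length}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assertion}[theorem]{Assertion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Short curves on finite topology minimal surfaces\\ in homogeneous three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of a theorem of Meeks and P\'erez: in a complete, locally homogeneous three-manifold of positive injectivity radius, complete embedded minimal surfaces of finite topology also have positive injectivity radius. The proof uses neither the Local Picture Theorem on the Scale of Topology nor the classification of minimal planar domains. Unless the universal cover of the ambient space is $\esf^2\times\R$, it uses no Colding--Minicozzi theory. When that cover is diffeomorphic to $\R^3$, it applies to immersed surfaces.
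\end{abstract}

\section{Introduction.}

In this paper we use the maximum principle and a stability inequality to give a new proof of the following result, which is Theorem~1.1 in~\cite{MP2}.

\begin{theorem}[Meeks--P\'erez]\label{main}
Suppose that the three-manifold $N$ is complete and locally homogeneous, and that its injectivity radius is positive. If $M\subset N$ is a complete embedded minimal surface with finite topology, then the injectivity radius of $M$ is positive as well.
\end{theorem}

The only earlier proof that we know, the one in~\cite{MP2}, blows up $M$ where its injectivity radius degenerates. By the Local Picture Theorem on the Scale of Topology~\cite{MPR2} and the classification of properly embedded minimal planar domains~\cite{MPR1}, the limit is a catenoid, a Riemann minimal example or a parking garage structure. These limits are then excluded in each metric Lie group. For $\esf^2\times\R$, the authors refer to Theorem~15 of Meeks and Rosenberg~\cite{MR}, which also rests on the Local Picture Theorem.

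None of these three results is used here. We study instead the compact pieces of $M$ that are cut off by short curves. These are disks or annuli of a definite size whose boundary lengths tend to zero. Let $X$ be the universal cover of $N$. If $X$ is diffeomorphic to $\R^3$, the maximum principle shows that such pieces do not exist. If $X$ is diffeomorphic to $\esf^3$, a stability inequality shows that two of them cannot be disjoint. Only for $X=\esf^2\times\R$ do we need anything beyond classical tools, namely the two local estimates for embedded disks in Theorem~\ref{disks} below.

The first of these arguments makes no use of embeddedness, so it proves more.

\begin{corollary}\label{immersed}
If the universal cover of $N$ is diffeomorphic to $\R^3$, then Theorem~\ref{main} holds for complete immersed minimal surfaces of finite topology.
\end{corollary}

Throughout, $M$ is connected, and embedded means injectively immersed; properness is not assumed. We write $d_M$, $B_M(p,s)$, $I_M$ and $\sigma$ for the intrinsic distance, the open intrinsic balls, the injectivity radius function and the second fundamental form of $M$. The symbols $d$ and $B(p,s)$ refer to $X$, which is homogeneous by~\cite{Si}. For a function $f$ on $X$ and a tangent plane $P$, let $\Delta_Pf$ be the trace of the Hessian of $f$ on $P$. If $P$ is tangent to a minimal surface, this is the Laplacian of the restriction of $f$ to the surface.

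Our main tool says that a limit of minimal surfaces whose boundaries shrink to points obeys the maximum principle, even at those points. In particular, it cannot lie in a wedge and touch the edge.

\begin{definition}
For a sequence of sets $S_n\subset X$, let $\Lim S_n$ be the closed set of all limits of convergent sequences $x_k\in S_{n_k}$ with $n_k\to\infty$.
\end{definition}

\begin{lemma}\label{wedge}
Let $S_n$ be minimal surfaces, possibly with boundary, properly immersed in an open set $U\subset X$, and assume that $\Lim\partial S_n$ is finite. Let $p\in U$ be a nonisolated point of $Z=\Lim S_n$. Suppose that $f_1,f_2$ are smooth near $p$ and that both $f_1|_Z$ and $f_2|_Z$ have a local maximum at $p$. Then there is a plane $P\subset T_pX$ with
\[
df_1|_P=df_2|_P=0,\qquad \Delta_P(f_1+f_2)\le 0 .
\]
In particular, $df_1$ and $df_2$ are linearly dependent at $p$.
\end{lemma}

For $\esf^2\times\R$ we also use the following published estimates.

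\begin{theorem}[Colding--Minicozzi, Meeks--Rosenberg]\label{disks}
There are constants $r_1>0$, $C_1\ge1$ and $\ve,\delta\in(0,\frac12)$, depending only on $X$, such that for $0<s\le r_1$:
\begin{enumerate}[1.]
\item Let $S_1,S_2\subset\ov B(x,s)$ be disjoint compact embedded minimal surfaces with boundaries in $\partial B(x,s)$. If $S_1$ is a disk through $x$ and $S_2$ meets $B(x,\ve s)$, then $|\sigma_{S_1}|(x)\le C_1/s$.
\item Let $S\subset X$ be a complete embedded minimal surface with $I_S>2s$ on $\ov B_S(x,2s)$. Then the closure of the component of $S\cap B(x,\delta s)$ through $x$ is a compact disk in $\ov B_S(x,s/2)$ with boundary in $\partial B(x,\delta s)$.
\end{enumerate}
\end{theorem}

Item~1 is the one-sided curvature estimate. It is stated for $\R^3$ as Corollary~0.4 in~\cite{CM1}, and we use its standard form for small balls of a homogeneously regular three-manifold, as in~\cite{MR}. Item~2 is the weak chord-arc property of~\cite{CM2}, in the form of Theorem~13 in~\cite{MR} applied to the disk $\ov B_S(x,2s)$. Both estimates are deep, and both are among the ingredients of the Local Picture Theorem.

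\begin{remark}
Several ideas below come from earlier work. Lemma~\ref{wedge} is a variant of White's maximum principle for $(m,h)$ sets~\cite{W}, with a logarithm in the role of the catenoid barrier of Hoffman and Meeks~\cite{HM}. The minimal foliations in Case~A are those used in~\cite{MP2}; related radius estimates for stable surfaces appear in~\cite{MMP}. Case~B is an intersection theorem of Frankel type~\cite{F}, proved as in~\cite{HM} by placing a stable surface between two disjoint ones. Assertion~\ref{gap} is a quantitative form of the Killing field argument that ends the proof of Corollary~1.2 in~\cite{MP2}. Finally, the choice of the points $p_n$ and Assertion~\ref{chord}, together with its proof, follow the opening step of Section~4 in~\cite{MPR2}, which builds on~\cite{CM2}.
\end{remark}

\section{Proof of Lemma~\ref{wedge}.}

Let $r=d(p,\cdot)$. Near $p$ we have $|\Delta_Pr^2-4|\le Cr^2$ for all planes $P$, and by homogeneity $C$ is independent of $p$. It follows that $\Delta_Pr\ge 1/r-Cr/2$ and $\Delta_P\log r\ge -C/2$. Hence we can fix $r_0>0$, less than the injectivity radius of $X$, with the following properties.
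\begin{enumerate}[(M1)]
\item The function $G_p=r+\log r$ satisfies $\Delta_PG_p>0$ on $\ov B(p,r_0)-\{p\}$, for all $P$.
\item If $S\subset\ov B(p,r_0)$ is a compact minimal surface, then $r|_S$ attains its maximum on $\partial S$, and $\Area(S)\le r_0\Length(\partial S)$.
\item An intrinsic ball of radius $s\le r_0$ that is relatively compact in the interior of a minimal surface has area at least $s^2$.
\end{enumerate}
Here (M2) follows from $\Delta r^2\ge2$ and the divergence theorem. Property (M3) is the monotonicity formula: the area $a(s)$ of the ball satisfies $(4-Cs^2)a\le 2sa'$.

\begin{proof}[Proof of Lemma~\ref{wedge}]
Normalize $f_1(p)=f_2(p)=0$ and suppose that there is no such plane. Put
\[
f=f_1+f_2+\lambda(f_1^2+f_2^2)-r^4 .
\]
At $p$ we have $\Delta_Pf=\Delta_P(f_1+f_2)+2\lambda\big(|df_1|_P|^2+|df_2|_P|^2\big)$. The set of planes in $T_pX$ is compact, so for $\lambda$ large this is positive for every $P$. Choose a ball $\ov B=\ov B(p,s)\subset U$, $s\le r_0$, so small that $\Delta_Pf>0$ throughout $\ov B$, that $f\le -r^4$ on $Z\cap\ov B$, and that $\ov B-\{p\}$ misses $\Lim\partial S_n$.

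As $p$ is not isolated in $Z$, there is $q\in Z\cap B-\{p\}$ with $f(q)>-s^4$. For $\eta>0$ small, the function $\psi=f+\eta G_p$ then satisfies $\psi(q)>\sup_{Z\cap\partial B}\psi$. Pass to a subsequence with points $q_n\in S_n$ converging to $q$. For $n$ large, $\psi(q_n)$ exceeds all values of $\psi$ on $S_n\cap\partial B$. It also exceeds all values on $\partial S_n\cap\ov B$, because $\psi\to-\infty$ at $p$. So the maximum of $\psi$ on $S_n\cap\ov B$ is attained at an interior point of $S_n$ lying in $B-\{p\}$. But $\Delta\psi>0$ there by (M1), a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main} and Corollary~\ref{immersed}.}

\noindent{\em Proof of Theorem~\ref{main}.}
Suppose that there are points $q_n\in M$ with $I_M(q_n)\le n^{-2}$. Let $p_n$ be a maximum point of $\big(\frac1n-d_M(q_n,\cdot)\big)/I_M$ on $\ov B_M(q_n,\frac1n)$, and set $s_n=\frac12\big(\frac1n-d_M(q_n,p_n)\big)$ and $\ell_n=2I_M(p_n)$. The maximum value is at least $n$, and the numerator is at least $s_n$ on $B_M(p_n,s_n)$. Therefore
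\begin{equation}\label{pick}
s_n\to0,\qquad s_n/\ell_n\to\infty,\qquad I_M\ge\ell_n/4\ \text{ on }B_M(p_n,s_n).
\end{equation}
Since $I_M$ is continuous and positive, the $p_n$ diverge in $M$. After passing to a subsequence, all the balls $B_M(p_n,s_n)$ lie in one annular end $E\cong\esf^1\times[0,\infty)$, and one of the following holds.
\begin{enumerate}[(I)]
\item Every $B_M(p_n,s_n)$ contains a closed curve that is not contractible in $E$.
\item No $B_M(p_n,s_n)$ contains such a curve.
\end{enumerate}
Let $\wt M$ be the covering of $M$ associated to the kernel of $\pi_1(M)\to\pi_1(N)$. It is a complete noncompact minimal surface in $X$, and it is embedded when $M$ is.

\begin{assertion}\label{pieces}
$\wt M$ contains pairwise disjoint compact domains $\Sigma_n$, annuli if {\rm(I)} holds and disks if {\rm(II)} holds, such that $\Length(\partial\Sigma_n)\to0$ and no $\Sigma_n$ lies in a closed ball of $X$ of radius $r_0$.
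\end{assertion}

\begin{proof}
By (M2), the last property holds for large $n$ if the areas of the $\Sigma_n$ are bounded away from zero.

Assume (I). The fundamental group of $B_M(p_n,s_n)$ is generated by loops of length less than $3s_n$, each made of two minimizing geodesics from $p_n$ and a short arc. One of these loops is not contractible in $E$. Put it in general position, extract a simple noncontractible subloop and round off the corners. This gives a smooth simple curve $\beta_n\subset B_M(p_n,s_n)$, of length less than $3s_n$, that generates $\pi_1(E)$. For $n$ large, $\beta_n$ is contractible in $N$, since $N$ has positive injectivity radius. Hence $E$ lifts isometrically to $\wt M$, and we identify it with a lift. By (M3), $E$ has infinite area. After passing to a subsequence, the $\beta_n$ are disjoint and ordered along $E$, and the annulus $\Sigma_n$ between $\beta_{2n-1}$ and $\beta_{2n}$ has area at least~$1$.

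Assume (II). By the Gauss equation, the curvature $K_M$ is at most some constant $\kappa>0$. For $n$ large, Klingenberg's lemma therefore gives a simple geodesic loop $\gamma_n$ at $p_n$ of length $\ell_n$. It bounds a disk $D_n\subset E$. By the Gauss--Bonnet formula $\int_{D_n}K_M\ge\pi$, so $\Area(D_n)\ge\pi/\kappa$. Given a compact connected set in $E$ that contains $\partial E$, the curve $\gamma_n$ misses it for $n$ large, and then so does $D_n$. Thus we may assume that the $D_n$ are pairwise disjoint. Let $\Sigma_n$ be a lift of $D_n$ to $\wt M$.
\end{proof}

The $\Sigma_n$, or their images under any isometries of $X$, have a subsequence along which each boundary curve either converges to a point or diverges. We always pass to such a subsequence, so that $\Lim\partial\Sigma_n$ has at most two points. The set $Z=\Lim\Sigma_n$ has no isolated points, since $\Sigma_n$ is connected and leaves every ball of radius $r_0$. So {\em Lemma~\ref{wedge} applies at every point of $Z$.}

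By the classification of simply connected homogeneous three-manifolds (see Section~2 of~\cite{MP1}), there are three cases. In the first two, $e$ denotes the identity element.
\begin{description}
\item[Case A:] $X$ is a semidirect product $\R^2\rtimes_A\R$ with its canonical metric, or $\wt{\rm SL}(2,\R)$ with a left invariant metric. These are the spaces diffeomorphic to $\R^3$.
\item[Case B:] $X$ is ${\rm SU}(2)$ with a left invariant metric.
\item[Case C:] $X$ is $\esf^2\times\R$, after scaling.
\end{description}

\medskip
\noindent{\bf Proof of Case A.}
If a function $f$ on $X$ has no critical points and its level sets are minimal, then $f|_{\Sigma_n}$ attains its maximum and its minimum on $\partial\Sigma_n$, by the maximum principle. This has the following consequence.
\begin{quote}
$(*)$ Suppose that $|\nabla f|=1$, that the level sets of $f$ are minimal and that $f(e)=0$. If $e\in\partial\Sigma_n$ for all $n$, then after passing to a subsequence, $f\le0$ on $Z$ or $-f\le0$ on $Z$.
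\end{quote}
Indeed, either one extreme value of $f|_{\Sigma_n}$ is attained on the boundary curve through $e$, or both are attained on the other boundary curve. Either way, one of $\pm f$ is at most $\Length(\partial\Sigma_n)$ on $\Sigma_n$.

First let $X=\wt{\rm SL}(2,\R)$. Let $H_1,H_2$ be the connected subgroups tangent to the upper and the lower triangular matrices. They are closed and act isometrically by left multiplication. The quotient maps are Riemannian submersions $f_i\colon X\to H_i\backslash X=\R$, which we normalize by $f_i(e)=0$. A fiber $H_ix$ is a left coset of $x^{-1}H_ix$. The unit normal field to the foliation by these left cosets is left invariant, and hence divergence free because $X$ is unimodular. So the fibers are minimal. Left translate $\Sigma_n$ so that $e\in\partial\Sigma_n$. By $(*)$, after changing signs if necessary, both $f_1|_Z$ and $f_2|_Z$ have a maximum at $e$. Since $T_eH_1\ne T_eH_2$, this contradicts Lemma~\ref{wedge}.

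Now let $X=\R^2\rtimes_A\R$, where $A$ is a real $2\times2$ matrix. In coordinates $(x,z)\in\R^2\times\R$, the product and the metric are
\[
(x,z)(x',z')=(x+e^{zA}x',\,z+z'),\qquad |e^{-zA}dx|^2+dz^2 .
\]
Thus $|\nabla z|=1$, and $\Delta_Pz=-\tr A$ for $P=\ker dz$.

If $\tr A\ne0$, let $f=-(\tr A)z$. Then $\Delta_Pf>0$ for $P=\ker df$, so $f|_{\Sigma_n}$ attains its maximum on $\partial\Sigma_n$. Left translate a maximum point to $e$. Then $e\in Z\subset\{f\le0\}$, which contradicts Lemma~\ref{wedge} with $f_1=f_2=f$.

If $\tr A=0$, the level sets of $z$ are minimal. So are those of the first coordinate $x_1$, because the isometry $(x,z)\mapsto(2y-x,z)$ fixes the point $(y,z)$, preserves the level set through it and reverses its normal. Choose a point of $\partial\Sigma_n$ at which $x_1|_{\Sigma_n}$ is largest, and left translate it to $e$. Left translations act affinely on $x$, so now $\Sigma_n\subset\{a_n\cdot x\le0\}$ for some unit vector $a_n\in\R^2$. We may assume that $a_n\to a$. By $(*)$, both $a\cdot x$ and one of $\pm z$ have a maximum on $Z$ at $e$. Again this contradicts Lemma~\ref{wedge}.

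\medskip
\noindent{\bf Proof of Case B.}
We will construct a stable surface between two of the $\Sigma_n$ and show that it violates the next inequality.

\begin{assertion}\label{gap}
There is $c>0$ such that $\int_S|\nabla\phi|^2\ge c\int_S\phi^2$ for every two-sided stable minimal surface $S$ in $X$ and every Lipschitz function $\phi$ with compact support in the interior of $S$.
\end{assertion}

\begin{proof}
Choose a frame $F_1,F_2,F_3$ of right invariant fields whose dual coframe satisfies $d\theta^1=\theta^2\wedge\theta^3$ and its cyclic permutations. The $F_i$ are Killing fields. So if $\nu$ is the unit normal of $S$ and $L$ is its Jacobi operator, then $u=(\langle F_i,\nu\rangle)_{i=1}^3$ satisfies $Lu=0$. Write $u=\mu g$ with $\mu=|u|$ and $g\colon S\to\esf^2$. As $X$ is compact, $\mu$ lies between two positive constants that depend only on $X$. The equation $\langle Lu,g\rangle=0$ reads $L\mu=\mu|\nabla g|^2$. Stability, applied to $\mu\phi$, gives
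\[
0\le\int_S\big(\mu^2|\nabla\phi|^2-\phi^2\mu L\mu\big)=\int_S\mu^2\big(|\nabla\phi|^2-|\nabla g|^2\phi^2\big).
\]
It remains to bound $|\nabla g|$ from below. The form $\sum g_i\theta^i$ vanishes on $S$, so
\[
\sum dg_i\wedge\theta^i=-\sum g_i\,d\theta^i\quad\text{on }S .
\]
Up to sign, the right-hand side is the area form of $S$ for the metric $\sum(\theta^i)^2$, which is uniformly equivalent to the metric of $X$. Hence $|\nabla g|$ is at least a positive constant that depends only on $X$.
\end{proof}

Let $\mathcal P=\Lim\partial\Sigma_n$, and let $W_t$ be the union of the closed balls of radius $t$ centered at the points of $\mathcal P$. Fix $t\le r_0$ so that these balls are disjoint. No $\Sigma_n$ is contained in $W_t$. Let $v$ be a smooth function on $X-\mathcal P$ that equals $G_p$ on $\ov B(p,t)$ for each $p\in\mathcal P$. By (M1), $\Delta_Pv$ is positive on $W_t-\mathcal P$, and by compactness it is bounded on $X-W_t$. After adding a large constant to $v$, we therefore have
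\begin{equation}\label{v}
v>0\ \text{ on }X-W_t,\qquad \Delta_Pv+cv>0\ \text{ for all $P$, wherever }v>0 .
\end{equation}
Choose $t'<t$ with $v<0$ on $W_{t'}-\mathcal P$, and let $Y=X-W_{t'}$. Then
\begin{quote}
$(**)$ every two-sided stable minimal surface $S$ that is properly embedded in $Y$ lies in $W_t$.
\end{quote}
Otherwise $\phi=\max\{v,0\}$ would have nonempty compact support in $S$, and (\ref{v}) would give $\int_S|\nabla\phi|^2=-\int_S\phi\,\Delta v<c\int_S\phi^2$, contrary to Assertion~\ref{gap}.

Take two of the $\Sigma_n$ with boundaries in $W_{t'}$. From the intersection of each with $Y$, choose a component that is not contained in $W_t$. These components $S_1,S_2$ are disjoint, have finite area and are properly embedded in $Y$. As $Y$ is simply connected, each of them divides $Y$ into two regions. Let $\Omega_i$ be the region of $Y-S_i$ that does not contain the other surface. The closures of $\Omega_1$ and $\Omega_2$ in $Y$ are disjoint. By compactness of sets of bounded perimeter, some set $\Omega$ minimizes the perimeter in $Y$ subject to
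\[
\Omega_1\subset\Omega\subset Y-\Omega_2 .
\]

Locally, $\Omega$ minimizes perimeter without this constraint. This needs proof only near $S_1$ and $S_2$, and by passing to complements it is enough to treat $S_1$. In a small ball $B$ about a point of $S_1$, the set $\Omega_1$ minimizes perimeter, because the translates of $S_1$ along a transverse Killing field form a minimal foliation whose unit normal is a calibration. If $F$ differs from $\Omega$ only in a compact subset of $B$, then $F\cup\Omega_1$ satisfies the constraint, and $F\cap\Omega_1$ differs from $\Omega_1$ only in that subset. Hence
\[
\Per(\Omega)+\Per(\Omega_1)\le\Per(F\cup\Omega_1)+\Per(F\cap\Omega_1)\le\Per(F)+\Per(\Omega_1),
\]
as claimed. By the regularity theorem for perimeter minimizers in dimension three~\cite[\S37]{S}, we may take $\Omega$ to be open, with boundary a smooth, two-sided minimal surface properly embedded in $Y$.

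By the maximum principle, each component of $\partial\Omega$ either misses $S_1\cup S_2$ or equals $S_1$ or $S_2$. In either case it can be pushed to at least one side without violating the constraint, so its second variation is nonnegative on nonnegative functions. Since $\phi$ and $|\phi|$ have the same second variation, the component is stable. By $(**)$, $\partial\Omega\subset W_t$. But the connected open set $X-W_t$ meets $S_1$ and $S_2$, hence also $\Omega_1$ and $\Omega_2$, and so it meets $\partial\Omega$. This contradiction settles Case~B.

\medskip
\noindent{\bf Proof of Case C.}
Let $\Pi\colon X\to\esf^2$ and $h\colon X\to\R$ be the two projections. The Hessian of $h$ vanishes, so $h$ is harmonic on minimal surfaces. We treat (I) and (II) separately.

\smallskip
{\bf Suppose that (I) holds.} The flux of $\nabla h$ across $\beta_n$ is independent of $n$ and at most $\Length(\beta_n)$ in absolute value, so it is zero. Any two of the intervals $h(\beta_n)$ intersect. Otherwise there would be a regular value $t$ between them, and the divergence theorem on the annulus between the two curves would give $\int_{\{h=t\}}|\nabla h|=0$ for a nonempty level curve. Hence all these intervals contain a common value, say $0$. Then $|h|\le\Length(\partial\Sigma_n)$ on $\Sigma_n$, and $Z$ is a nonempty subset of $\esf^2\times\{0\}$.

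In fact $Z=\esf^2\times\{0\}$. If not, take a point $q$ of this sphere outside $Z$, and let $p\in Z$ be nearest to $q$. As $Z$ has more than one point, $p$ is not antipodal to $q$. The functions $h$ and $-d_{\esf^2}(\Pi(\cdot),\Pi(q))$ then contradict Lemma~\ref{wedge} at $p$.

Since $E$ is embedded and has infinite area, $h|_E$ is not constant. Its zero set meets $\beta_1$, and so contains an arc along which $E$ is transverse to $Z$. Take a point $p$ of this arc. In a small ball $U$ about $p$, a neighborhood of $p$ in $E$ is the zero set of a function $f$ with $df$ and $dh$ independent. For $n$ large, $\Sigma_n$ misses this zero set, so the two surfaces $\Sigma_n\cap U\cap\{\pm f>0\}$ are properly embedded in $U$. Their two limit sets cover $Z\cap U$, so $p$ is a nonisolated point of one of them. On that set $h=0$, while $f$ has a fixed weak sign and $f(p)=0$. This contradicts Lemma~\ref{wedge}.

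\smallskip
{\bf Suppose that (II) holds.} We now write $p_n$ for the lift of this point to $\partial\Sigma_n$. Then (\ref{pick}) holds in $\wt M$, and every closed curve in $B_{\wt M}(p_n,s_n)$ is contractible in $\wt M$. By the maximum principle, $h(\Sigma_n)=[a_n,b_n]$ has length at most $\ell_n$. We will show that $\Sigma_n$ nearly separates $X$, and that a nearby curve of $\wt M$ has to cross it. Fix $\Lambda>\max\{4/\ve,4C_1\}$, with the constants of Theorem~\ref{disks}, and put $\rho_n=\Lambda\ell_n$.

\begin{assertion}\label{wall}
For $n$ large, $\Sigma_n$ contains a graph over the complement in $\esf^2$ of a closed disk of radius $3\rho_n$.
\end{assertion}

\begin{proof}
Write $\rho,\ell$ for $\rho_n,\ell_n$, and assume that $\rho\le r_1$ and $5\rho<r_0$. Call a piecewise smooth closed disk $D\subset\Sigma_n$ a {\em cap} if, for some $q\in X$, we have $\partial D\subset\ov B(q,\rho)$ and $D\not\subset\ov B(q,r_0)$. The disk $\Sigma_n$ is a cap. Choose a cap $D$, with center $q$, whose area exceeds the infimum over all caps by less than $\rho^2/4$.

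Let $x\in D$ with $d(x,q)>2\rho$. Choose $s\in(\rho/2,\rho)$ with $\partial B(x,s)$ transverse to $D$, and let $S$ be the component of $D\cap\ov B(x,s)$ through $x$. It misses $\partial D$, and it has area at least $\rho^2/4$ by (M3). If $S$ were not a disk, one of its boundary curves would bound a disk $D'\subset D$ with interior disjoint from $S$. By transversality $D'$ leaves $\ov B(x,s)$, so by (M2) it leaves $\ov B(x,r_0)$. Then $D'$ would be a cap of area at most $\Area(D)-\rho^2/4$, which is impossible. So $S$ is a disk. The minimal sphere $\{h=b_n+\ell\}$ misses $S$ and passes within distance $2\ell<\ve s$ of $x$. By item~1 of Theorem~\ref{disks}, $|\sigma|(x)\le2C_1/\rho$.

It follows that $D$ has no vertical tangent plane outside $\ov B(q,3\rho)$. Indeed, along a geodesic of $D$ that starts there vertically upward, we have $|h''|\le2C_1/\rho$ up to time $\rho$. By time $\rho/(2C_1)$ it would gain height at least $\rho/(4C_1)>\ell$.

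Let $V$ be the complement in $\esf^2$ of the closed disk of radius $3\rho$ about $\Pi(q)$. Then $\Pi\colon D\cap\Pi^{-1}(V)\to V$ is a proper local diffeomorphism. Its domain is nonempty, because $|h-h(q)|\le2\rho$ on $D$ and $D$ leaves $\ov B(q,5\rho)$. So it is a covering of the simply connected domain $V$, and any sheet is the desired graph.
\end{proof}

\begin{assertion}\label{chord}
Fix $R>0$. For $n$ large, every path in $\wt M$ that starts at $p_n$ and stays in $\ov B(p_n,R\ell_n)$ is contained in $B_{\wt M}(p_n,s_n)$.
\end{assertion}

\begin{proof}
Scale the metric by $1/\ell_n$, so that the ambient spaces converge to $\R^3$. Call the scaled surface $M_n$. By (\ref{pick}), $I_{M_n}\ge\frac14$ on $B_{M_n}(p_n,t_n)$, where $t_n=s_n/\ell_n\to\infty$. Put $\tau=\ve\delta/40$. For $n$ large and $x,y\in B_{M_n}(p_n,t_n-1)$,
\begin{equation}\label{two}
d_{M_n}(x,y)\ge1\ \text{ and }\ d(x,y)<\tau\quad\Longrightarrow\quad|\sigma|(x)\le40C_1/\delta .
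\end{equation}
To see this, apply item~2 of Theorem~\ref{disks} at $y$ with $s=\frac1{10}$, and at $x$ with a generic $s\in(\frac1{40},\frac1{20})$. The two resulting disks are disjoint, and item~1 applies to their parts in $\ov B(x,\delta s)$.

If the assertion fails, then along a subsequence there are paths $\alpha_n\subset M_n\cap\ov B(p_n,R)$ from $p_n$ that reach intrinsic distance $t_n$ from $p_n$. Choose points of $\alpha_n$ at intrinsic distances $j\sqrt{t_n}$ from $p_n$, for the integers $1\le j\le\frac12\sqrt{t_n}$. They lie in a ball of radius $R$, so two of them, $x_n$ and $y_n$, satisfy $d(x_n,y_n)\to0$ while $d_{M_n}(x_n,y_n)\to\infty$.

By (\ref{two}), the curvature is bounded on the intrinsic balls of radius $\tau/2$ about $x_n$ and $y_n$. These two sheets are disjoint, so their tangent planes at $x_n$ and $y_n$ become parallel. Over a disk of fixed radius about $x_n$, the second sheet is therefore the normal graph of a function $w_n>0$, and $w_n(x_n)\to0$. Since both sheets are minimal, $w_n$ solves a uniformly elliptic linear equation with bounded coefficients. By the Harnack inequality, $w_n$ is comparable to $w_n(x_n)$ on the disk of half the radius. Hence we can repeat the argument from any point of that disk, with the same step size, any fixed number of times.

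Consequently, a subsequence of the pointed surfaces $(M_n,x_n)$ converges smoothly to a complete minimal surface in $\R^3$, and the functions $w_n/w_n(x_n)$, continued along paths, converge to a positive Jacobi function on its universal cover. Such a surface is a plane~\cite{FS}. Now $\alpha_n$ passes through $x_n$ and reaches intrinsic distance $3R$ from it. So for $n$ large it contains a point at extrinsic distance more than $2R$ from $x_n$, which contradicts $\alpha_n\subset\ov B(p_n,R)$.
\end{proof}

Fix $n$ large. The distances from $\Pi(p_n)$ to the points of the disk omitted in Assertion~\ref{wall} lie in an interval of length $6\rho_n$. So we can choose $t\in[\rho_n,9\rho_n]$ such that this disk misses the annulus
\[
T=\{y\in\esf^2\ :\ t-\ell_n\le d_{\esf^2}(y,\Pi(p_n))\le t\},
\]
and such that $\partial B(p_n,t)$ is transverse to $\wt M$. Then $\Sigma_n$ contains the graph of a continuous function $u\colon T\to[a_n,b_n]$.

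Let $S$ be the component of $\wt M\cap\ov B(p_n,t)$ through $p_n$. Its interior contains $\partial\Sigma_n$. By Assertion~\ref{chord} with $R=9\Lambda$, $S$ is compact and lies in $B_{\wt M}(p_n,s_n)$. So each boundary curve of $S$ bounds a disk in $\wt M$. One of these disks, say $D$, contains $S$; otherwise their union with $S$ would be a closed surface in $\wt M$. A simple closed curve in the noncompact surface $\wt M$ bounds at most one disk, so $\Sigma_n$ lies in the interior of $D$.

By the maximum principle, $h(\partial D)=h(D)\supset[a_n,b_n]$. Thus $\partial D$ contains an arc, possibly a point, that runs from height $a_n$ to height $b_n$ within $\esf^2\times[a_n,b_n]$. This arc lies on $\partial B(p_n,t)$, and $|h-h(p_n)|\le\ell_n$ along it, so it projects into $T$. The function $h-u\circ\Pi$ is nonpositive at one end of the arc and nonnegative at the other, so it vanishes somewhere. Hence $\partial D$ meets $\Sigma_n$ in $X$, which is impossible because $\wt M$ is embedded. This finishes Case~C and the proof of Theorem~\ref{main}.\hfill$\Box$

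\bigskip
\noindent{\em Proof of Corollary~\ref{immersed}.}
The construction of the domains $\Sigma_n\subset\wt M$ and the proof of Case~A use only that $M$ is a complete immersed minimal surface of finite topology.\hfill$\Box$

\begin{remark}
The hypothesis on the injectivity radius of $N$ was used only to contract the curves $\beta_n$, which lie within distance $1/n$ of $q_n$. So for any complete, locally homogeneous $N$, the same proof shows that $I_M$ is bounded away from zero on the part of $M$ in any compact subset of $N$. This is the property from which Meeks and P\'erez deduce, in Corollary~1.2 of~\cite{MP2}, that the closure of $M$ is a minimal lamination.
\end{remark}

\end{document}
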